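\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\q}{/\!/}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Irr}{\mathbf{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\nr}{\mathrm{nr}}
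\newcommand{\cusp}{\mathrm{cusp}}

\begin{document}

\title[Smooth duals and normalizers]{Smooth duals of inner forms of $\GL_n$ and $\SL_n$
via normalizers of Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 22E50}

\begin{abstract}
Let $F$ be a non-archimedean local field. Aubert, Baum, Plymen and Solleveld proved that
the Bernstein components of the inner forms of $\GL_n(F)$ are extended quotients, and that
those of the inner forms of $\SL_n(F)$ are twisted extended quotients. We give a short
proof which uses neither types nor Hecke algebras.

For a Levi subgroup $L$, we match the irreducible representations that have cuspidal
support on $L$ with the supercuspidal representations of the normalizer of $L$. For
$\GL_m(D)$ both are labelled by multisegments, and one explicit operator shows that they
decompose in the same way on the kernel of the reduced norm.

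The resulting bijections are canonical and respect temperedness, parabolic induction and
central characters.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $L$ be a normal subgroup of finite index in a group $N$. Clifford theory describes the
dual of $N$ as a twisted extended quotient (see the Appendix):
\[
\Irr(N) \longleftrightarrow \big( \Irr(L) \q (N/L) \big)_\natural .
\]
The cocycle $\natural_\sigma$ is the obstruction to extending $\sigma \in \Irr(L)$ to its
stabilizer in $N$. So one way to recognize a set as a twisted extended quotient is to
identify it with the dual of such a group. We will do this with $L$ a Levi subgroup of a
$p$-adic group and $N$ its normalizer.

Let $F$ be a non-archimedean local field of any characteristic. The inner forms of
$\GL_n(F)$ and $\SL_n(F)$ are the groups $\GL_m(D)$ and $\SL_m(D)$, where $D$ is a central
division algebra of dimension $d^2$ over $F$ and $n = md$. For an inertial class
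$\fs = [L,\sigma]_G$, let $T_\fs$ be the torus of unramified twists of $\sigma$ and let
$W_\fs$ be its stabilizer in $N_G(L)/L$. Our aim is a new proof of the following theorem
of Aubert, Baum, Plymen and Solleveld \cite[Theorem 1]{ABPS1}.

\begin{thmintro}\label{thm:1}
Let $\Irr^\fs(G)$ be a Bernstein component of $G = \GL_m(D)$ or $G = \SL_m(D)$.
\begin{itemize}
\item[{\rm (1)}] For $\GL_m(D)$ there is a bijection
$\Irr^\fs(G) \longleftrightarrow T_\fs \q W_\fs$.
\item[{\rm (2)}] For $\SL_m(D)$ there are a family of $2$-cocycles $\natural$ and a
bijection $\Irr^\fs(G) \longleftrightarrow (T_\fs \q W_\fs)_\natural$.
\item[{\rm (3)}] Both bijections are compatible with central characters, with temperedness
and with parabolic induction.
\end{itemize}
\end{thmintro}

We deduce it from the next result, which also gives the meaning of (3). Let $\Irr^L(G)$ be
the set of irreducible $G$-representations with cuspidal support on $L$. Let
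$\Irr_\cusp(N)$ be the set of irreducible representations of $N = N_G(L)$ whose
restriction to $L$ is supercuspidal.

\begin{thmintro}\label{thm:2}
Let $L$ be a Levi subgroup of $G = \GL_m(D)$ or $G = \SL_m(D)$. There is a canonical
bijection
\[
\mu_G : \Irr_\cusp(N) \longrightarrow \Irr^L(G),
\]
and likewise a bijection $\mu_H$ for every Levi subgroup $H \supset L$. Extended
additively to direct sums, these maps have the following properties.
\enuma{
\item The cuspidal support of $\mu_G(\theta)$ is $(L,\chi\sigma)$, where $\sigma$ is an
irreducible constituent of $\theta|_L$ and $\chi$ is an explicit positive unramified
character of $L$, trivial on $Z(G)$. In particular $Z(G)$ acts on $\theta$ and on
$\mu_G(\theta)$ by the same character.
\item $\mu_G(\theta)$ is tempered if and only if $\theta$ is unitary. In that case
$\sigma$ is the unitary part of the cuspidal support, and $\mu_G(\theta)$ is a summand of
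the parabolic induction of a square-integrable representation of the Levi subgroup $M$
attached to $\theta$ in Section~\ref{sec:GL}.
\item Let $\theta_0 \in \Irr_\cusp(N \cap H)$ be unitary and let $\psi$ be an unramified
character of $H$. Let $R$ be a parabolic subgroup with Levi factor $H$ such that $|\psi|$
lies in its closed positive chamber. Then $\mu_H(\psi\theta_0) = \psi\mu_H(\theta_0)$ and
\[
\mu_G \big( j(\psi\theta_0) \big) \quad \text{is a nonzero quotient of} \quad
I_R^G \big( \psi\mu_H(\theta_0) \big) ,
\]
where $j$ is the truncated induction from $N \cap H$ to $N$ defined in
Sections~\ref{sec:GL} and~\ref{sec:SL}. The two representations coincide if $\psi$ is
unitary or if the second is irreducible.
}
\end{thmintro}

\noindent
Some remarks are in order.

\noindent
$\bullet$ Properties (a)--(c) include the naturality properties established in
\cite[Theorem 5.1.(1)--(4) and Lemma 6.5]{ABPS1}.

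\noindent
$\bullet$ The cocycles are the Clifford obstructions for $L \subset N_G(L)$. For
$\SL_m(D)$ our bijection involves no choices inside L-packets, whereas that of
\cite{ABPS1} is shown to be canonical up to permutations of each L-packet.

\noindent
$\bullet$ We only deal with irreducible representations. The stratified equivalences of
algebras, through which Theorem \ref{thm:1} is reached in \cite{ABPS1}, are neither used
nor reproved.

\medskip
\noindent
\emph{Outline of the proof.}
\begin{itemize}
\item Step 1: For $\GL_m(D)$, multisegments $\fm$ label the elements $\pi(\fm)$ of
$\Irr^L(G)$. The group $N$ is a product of wreath products, so they also label the
elements $\theta(\fm)$ of $\Irr_\cusp(N)$.
\item Step 2: If a character $\gamma$ of $F^\times$ fixes $\fm$, it gives rise to a
self-twist of $\theta(\fm)$ and to one of $\pi(\fm)$. Both come from the single formula
\eqref{eq:T}, followed in the case of $\pi(\fm)$ by a standard intertwining operator.
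Hence the two resulting $2$-cocycles differ by a positive cocycle, which on a finite group
is a coboundary.
\item Step 3: The restrictions of $\theta(\fm)$ and $\pi(\fm)$ to the kernel of the
reduced norm therefore have the same endomorphism algebra. Its idempotents match their
constituents.
\end{itemize}

\medskip
The proof in \cite{ABPS1} uses the types of S\'echerre and Stevens, the computation of the
Hecke algebras of $\SL_m(D)$ in \cite{ABPS2}, Lusztig's asymptotic algebra and the
Kazhdan--Lusztig classification. Later Solleveld \cite{Sol} proved a version of Theorem
\ref{thm:1} for all reductive $p$-adic groups, by localizing the endomorphism algebra of a
progenerator and deforming graded Hecke algebras. Our argument is limited to the groups
above, but it needs none of these tools, and it does not use the local Langlands
correspondence. The results on $\GL_m(D)$ that we quote are classical and are stated in
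Section \ref{sec:prelim}.

Several of our ideas come from earlier work. Step 1 is a rereading of the classification
of Zelevinsky and Tadi\'c. For $D = F$ its relation with extended quotients goes back to
Brodzki and Plymen \cite{BrPl}; see \cite{AuPl} for the tempered dual. The algebra of
self-twists was studied in \cite{GeKn,Tad2,HiSa}. Realizing a self-twist by a Weyl group
element and an intertwining operator is familiar from the R-groups of $\SL_n$ and its
inner forms \cite{GeKn,Gol,ChLi}. The work of Chao and Li \cite{ChLi} is the closest to
Step 2, and our maps $a_\gamma$ are variants of the maps $J(\gamma,\omega)$ of
\cite{ABPS1,ABPS2}. Truncated induction is modelled on \cite{LuSp}. What appears to be new
is to let the same operator act on functions on the normalizer, which makes it unnecessary
to compute either cocycle.

\section{Preliminaries}
\label{sec:prelim}

Representations are smooth and complex, and square-integrable means unitary and
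square-integrable modulo the centre. Induced representations are spaces of functions with
the action by right translation, and $I_Q^G$ is normalized parabolic induction. We put
$(w\xi)(x) = \xi(w^{-1}xw)$.

From now on $G_k = \GL_k(D)$ and $G = G_m$. For a subgroup $K \subset G$ we write
$K^\sharp = K \cap \ker\Nrd$, so that $G^\sharp = \SL_m(D)$. Let $X$ be the group of smooth
characters of $F^\times$ and let $\nu \in X$ be the absolute value. Through $\Nrd$, an
element $\gamma \in X$ is a character of every subgroup of every $G_k$, and $\gamma\xi$
denotes the twist of $\xi$ by $\gamma$.

We fix a block diagonal Levi subgroup $L \subset G$ and the block upper triangular
parabolic subgroup $P \supset L$. Then $N = N_G(L) = L \rtimes W$, where $W$ consists of
the block permutation matrices that normalize $L$. The map $L \mapsto L^\sharp$ matches the
conjugacy classes of Levi subgroups of $G$ with those of $G^\sharp$, and $N^\sharp$ is the
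normalizer of $L^\sharp$ in $G^\sharp$. As $\Nrd(L) = F^\times$, we have
$N^\sharp / L^\sharp \cong W$. For the same reason, restriction of functions identifies
\begin{equation}\label{eq:res}
I_Q^G(\xi) \big|_{G^\sharp} = I_{Q^\sharp}^{G^\sharp}(\xi) , \qquad
\Ind_K^N(\xi) \big|_{N^\sharp} = \Ind_{K^\sharp}^{N^\sharp}(\xi)
\quad (L \subset K \subset N).
\end{equation}

A \emph{segment} is a pair $\Delta = (\rho,\ell)$ with $\rho \in \Irr(G_k)$ supercuspidal
and $\ell \geq 1$. Its \emph{exponent} is the real number $x$ such that $\nu^{-x}\rho$ is
unitary. We put $\gamma\Delta = (\gamma\rho,\ell)$. A \emph{multisegment} is a finite
formal sum of segments.

The next theorem comes from \cite{Zel,DKV,Tad1,Bad}. Elementary local proofs, based on
Jacquet modules and independent of types, are given in \cite{Tad3} and
\cite[Appendix]{LaMi}.

\begin{thm}\label{thm:seg}
\enuma{
\item To each supercuspidal $\rho \in \Irr(G_k)$ is attached a number $s > 0$, unchanged
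by twisting $\rho$, with the following property. For $\Delta = (\rho,\ell)$ put
\[
\chi_\Delta = \nu^{s(\ell-1)/2} \otimes \nu^{s(\ell-3)/2} \otimes \cdots \otimes
\nu^{-s(\ell-1)/2} .
\]
The representation of $G_{k\ell}$ induced from $\chi_\Delta \rho^{\otimes\ell}$ along the
upper triangular parabolic subgroup has a unique irreducible subrepresentation
$\delta(\Delta)$. The map $\Delta \mapsto \delta(\Delta)$ is a bijection from segments to
irreducible essentially square-integrable representations of the groups $G_k$, $k \geq 1$.
\item The parabolic induction of an irreducible square-integrable representation of a Levi
subgroup of $G_k$ is irreducible.
}
\end{thm}

\begin{thm}\label{thm:res}
\textup{\cite[\S 2]{Tad2}}
Let $H$ be a Levi subgroup of $G$. The restriction of $\xi \in \Irr(H)$ to $H^\sharp$ is a
finite direct sum of irreducible representations, and every element of $\Irr(H^\sharp)$
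occurs in such a restriction. An irreducible summand is supercuspidal if and only if $\xi$
is. If $Z(G)$ acts on $\xi$ by a unitary character, the same holds for ``tempered'' and for
``square-integrable''.
\end{thm}

Finally we recall the standard intertwining operators \cite[\S IV]{Wal}. Let
$M = M_1 \times \cdots \times M_r$ be a Levi subgroup of $G$, with a representation
$\delta = \bigotimes_i \delta(\Delta_i)$. The parabolic subgroups $Q = M U_Q$ correspond to
the total orders on $\{1,\ldots,r\}$. Let $\bar Q$ be opposite to $Q$. The integral
\begin{equation}\label{eq:J}
(J_{Q'|Q} f)(g) = \int_{U_{Q'} \cap U_{\bar Q}} f(ug) \, du
\end{equation}
defines a $G$-map $I_Q^G(\psi\delta) \to I_{Q'}^G(\psi\delta)$ for $\psi$ in a nonempty open
set of unramified characters of $M$, and it extends rationally in $\psi$. We write
$A \sim B$ when $A$ is a \emph{positive} multiple of $B$. Thus the choice of Haar measures
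will never matter. The following lemma is well known.

\begin{lem}\label{lem:J}
Suppose that, whenever two of $Q,Q',Q''$ order a pair $\{i,i'\}$ differently, the segments
$\Delta_i$ and $\Delta_{i'}$ are distinct and have the same exponent. Then the operators
between $Q,Q',Q''$ are regular and bijective at $\psi = 1$, and there
$J_{Q''|Q'} J_{Q'|Q} \sim J_{Q''|Q}$.
\end{lem}
\begin{proof}
By \cite[\S IV.1]{Wal}, $J_{Q'|Q}$ is a product of operators induced from the case $r = 2$,
one for each pair that is reversed. By \cite[\S IV.3]{Wal}, $J_{Q''|Q'} J_{Q'|Q}$ differs
from $J_{Q''|Q}$ by a product of scalars $J_{Q|\bar Q} J_{\bar Q|Q}$ from the case $r = 2$,
one for each pair that is reversed twice. So we may assume that $r = 2$, that
$\Delta_1 \neq \Delta_2$ and, after a twist, that $\delta$ is unitary.

Consider the Jacquet module of $I_Q^G(\delta)$ along $\bar Q$. By the geometric lemma and
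Casselman's criterion, its constituents with unitary central character are the $w\delta$
with $w \in N_G(M)/M$. So $\delta$ occurs just once, and it comes from the functions $f$
supported in $Q\bar Q$. For these $f$ the integral $(J_{\bar Q|Q}f)(1)$ is over a compact
set, hence regular in $\psi$, and it is nonzero for some $f$. If $J_{\bar Q|Q}$ had a pole
at $\psi = 1$, its leading coefficient would give a nonzero map from the Jacquet module to
$\delta$ which kills the only copy of $\delta$. Therefore $J_{\bar Q|Q}$ is regular and
nonzero. Up to a positive factor its adjoint is $J_{Q|\bar Q}$ \cite[\S IV.1]{Wal}. As
$I_Q^G(\delta)$ is irreducible, $J_{Q|\bar Q} J_{\bar Q|Q}$ is a positive scalar.
\end{proof}

\section{Extended quotients for $\GL_m(D)$}
\label{sec:GL}

Let $\fM(L)$ be the set of multisegments $\fm = \Delta_1 + \cdots + \Delta_r$, with
$\Delta_i = (\rho_i,\ell_i)$ and $\rho_i \in \Irr(G_{k_i})$, such that $L$ is conjugate to
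$\prod_i G_{k_i}^{\ell_i}$. A \emph{placement} of $\fm$ is a numbering of its segments,
together with a partition of the blocks of $L$ into sets $B_1,\ldots,B_r$, where $B_i$
consists of $\ell_i$ blocks of size $k_i$. A placement determines:
\begin{itemize}
\item the $L$-representation $(\omega,V_\omega)$ which is $\rho_i$ on each block in $B_i$;
\item the Levi subgroup $M = \prod_i M_i \supset L$ obtained by merging the blocks in each
$B_i$, and the group $W_M = W \cap M \cong \prod_i S_{\ell_i}$;
\item the character $\chi = \bigotimes_i \chi_{\Delta_i}$ of $L$, the blocks in $B_i$ being
taken in their natural order;
\item the unique irreducible subrepresentation $\delta = \bigotimes_i \delta(\Delta_i)$ of
$I_{P \cap M}^M(\chi\omega)$.
\end{itemize}
We call a parabolic subgroup $Q$ with Levi factor $M$ \emph{admissible} if, along the
associated order, the exponents of the $\Delta_i$ decrease weakly and equal segments
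appear in the order of their indices. For such $Q$ we put $S_Q = I_Q^G(\delta)$.

Every irreducible tempered representation is a summand of the parabolic induction of a
square-integrable one, which is unique up to conjugacy \cite[Proposition III.4.1]{Wal}. By
Theorem \ref{thm:seg} and induction in stages, the standard modules of $G$ are therefore
precisely the $S_Q$, with $L$ allowed to vary. The Langlands classification
\cite[\S VII.4]{Ren} now says that $S_Q$ has a unique irreducible quotient $\pi(\fm)$,
which depends only on $\fm$, and that
\[
\fM(L) \to \Irr^L(G) : \fm \mapsto \pi(\fm)
\]
is bijective. The cuspidal support of $\pi(\fm)$ is $(L,\chi\omega)$. Moreover $\pi(\fm)$
is tempered if and only if all the exponents vanish, and $\pi(\fm) = S_Q$ if they are all
equal.

We turn to $N$. Let $\omega \in \Irr(L)$ be supercuspidal and suppose that $\rho$ occurs on
$e_\rho$ blocks. The stabilizer of $\omega$ in $W$ is $W_\omega = \prod_\rho S_{e_\rho}$.
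We extend $\omega$ to a representation $\tilde\omega$ of $L W_\omega$ by letting a
transposition of two blocks that carry $\rho$ act as the flip of the two tensor factors,
multiplied by the sign $\rho(-1)$. A transposition of two blocks of size $k$ has the same
reduced norm $(-1)^{kd}$ as $-1 \in G_k$. Hence
\begin{equation}\label{eq:ext}
\widetilde{\gamma\omega} = \gamma\tilde\omega \quad \text{and} \quad
\widetilde{w\omega} = w\tilde\omega \qquad (\gamma \in X,\ w \in W).
\end{equation}
By Clifford theory
\begin{equation}\label{eq:Cliff}
(\omega,\tau) \mapsto \Ind_{L W_\omega}^N (\tilde\omega \otimes \tau),
\qquad \tau \in \Irr(W_\omega),
\end{equation}
is a bijection from the set $\Irr_\cusp(L) \q W$ of $W$-orbits of such pairs to
$\Irr_\cusp(N)$.

By Young's rule \cite[Theorem 4.13]{Jam}, the irreducible representations $\tau_\lambda$ of
$S_e$ can be labelled by the partitions $\lambda$ of $e$ in such a way that
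$\Ind_{S_\lambda}^{S_e}(\sgn)$ is the direct sum of $\tau_\lambda$ and of representations
$\tau_{\lambda'}$ with $\lambda'$ strictly dominating $\lambda$. Here
$S_\lambda = \prod_i S_{\lambda_i}$. Strict dominance implies
$\sum_i (\lambda'_i)^2 > \sum_i \lambda_i^2$.

For $\fm \in \fM(L)$, let $\lambda(\rho)$ be the partition formed by the $\ell_i$ with
$\rho_i = \rho$. Let $\theta(\fm)$ be the image of
$(\omega, \bigotimes_\rho \tau_{\lambda(\rho)})$ under \eqref{eq:Cliff}. Then
\[
\fM(L) \to \Irr_\cusp(N) : \fm \mapsto \theta(\fm)
\]
is bijective. With the notation $\|\theta(\fm)\| = \|\fm\| = \sum_i \ell_i^2$, Young's rule
gives
\begin{equation}\label{eq:Theta}
\Theta := \Ind_{L W_M}^N (\tilde\omega \otimes \sgn) = \theta(\fm) \oplus
\big( \text{a sum of } \theta(\fm') \text{ with } \|\fm'\| > \|\fm\| \big) .
\end{equation}
Both labellings commute with twisting by $X$, the second by \eqref{eq:ext}. We define
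\[
\mu_G(\theta(\fm)) = \pi(\fm).
\]

Let $H = H_1 \times \cdots \times H_h \supset L$ be a Levi subgroup. Then $N_H = N \cap H$
is the product of the normalizers for the $H_i$, so an element
$\theta_H \in \Irr_\cusp(N_H)$ is labelled by a tuple $(\fm_1,\ldots,\fm_h)$. We define
$\mu_H$ and $\Theta_H$ factor by factor, and put $\|\theta_H\| = \sum_i \|\fm_i\|$. The
\emph{truncated induction} $j(\theta_H)$ is the sum of all irreducible subrepresentations
$\theta$ of $\Ind_{N_H}^N(\theta_H)$ with $\|\theta\| = \|\theta_H\|$. We have
\begin{equation}\label{eq:j}
j(\theta_H) = \theta(\fm), \quad \text{where } \fm = \fm_1 + \cdots + \fm_h .
\end{equation}
Indeed $\Theta = \Ind_{N_H}^N(\Theta_H)$, and by \eqref{eq:Theta} the summands of
$\Theta_H$ other than $\theta_H$ contribute only representations $\theta$ with
$\|\theta\| > \|\fm\|$.

\begin{thm}\label{thm:GL}
Theorem \ref{thm:2} holds for $\GL_m(D)$.
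\end{thm}
\begin{proof}
Properties (a) and (b) were observed above, since $\chi$ is positive and trivial on $Z(M)$.

For (c), note that $\psi$ is given on each $H_i$ by an element of $X$, so it commutes with
$\mu_H$. Let $(\fm_1,\ldots,\fm_h)$ be the label of $\theta_H = \psi\theta_0$, with the
$H_i$ numbered in the order defined by $R$. All the segments in $\fm_i$ have the same
exponent, which decreases weakly with $i$. Choose a placement of $\fm = \sum_i \fm_i$ which
puts $\fm_i$ in $H_i$ and lists the segments of $\fm_1$ first, then those of $\fm_2$, and
so on. The natural order on $\{1,\ldots,r\}$ gives an admissible $Q \subset R$, and
\begin{equation}\label{eq:stages}
\mu_H(\theta_H) = I_{Q \cap H}^H(\delta), \qquad I_R^G(\mu_H(\theta_H)) = S_Q .
\end{equation}
By \eqref{eq:j} the irreducible quotient of $S_Q$ is $\mu_G(j(\theta_H))$. If $\psi$ is
unitary, then $S_Q$ is irreducible.
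\end{proof}

For comparison with \cite[Theorem 5.1]{ABPS1}, normalize the Springer correspondence so
that the regular unipotent class gives the sign representation. Then $\tau_\lambda$
corresponds to the class of Jordan type $\lambda$, and $M$ corresponds to the Levi subgroup
in which that class is distinguished. Also, the composition factors of an induced
representation do not depend on the parabolic subgroup. So for irreducible induced
representations (c) holds for every $R$, which is the analytic continuation property stated
there.

\section{Intertwining algebras}
\label{sec:int}

Let $K$ be one of $G$, $N$, $L$. A linear map $T$ between $K$-representations has
\emph{degree} $\gamma \in X$ if $gT = \gamma(g) Tg$ for all $g \in K$. For $\xi$ in
$\Irr(G)$, $\Irr_\cusp(N)$ or $\Irr(L)$ we put
\[
E(\xi) = \End_{K^\sharp}(\xi), \qquad X(\xi) = \{ \gamma \in X : \gamma\xi \cong \xi \}.
\]
By Lemma \ref{lem:A2}, $X(\xi)$ is finite and $E(\xi)$ is a direct sum of lines, one in
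each degree $\gamma \in X(\xi)$. By Schur's lemma $E(\xi)$ depends only on the isomorphism
class of $\xi$. Twisting $\xi$ by a character does not change $E(\xi)$.

Fix $\fm \in \fM(L)$ and a placement, and write $\theta = \theta(\fm)$ and
$\pi = \pi(\fm)$. Then
\[
Y := \{ \gamma \in X : \gamma\fm = \fm \} = X(\theta) = X(\pi).
\]
The elements of $Y$ have finite order, so they preserve exponents. For $\gamma \in Y$ there
is a unique permutation $u$ of $\{1,\ldots,r\}$ which satisfies
$\Delta_{u(i)} = \gamma\Delta_i$ and is increasing on every set of indices carrying equal
segments. Let $w_\gamma \in W$ map each $B_i$ increasingly onto $B_{u(i)}$. By uniqueness,
$\gamma \mapsto w_\gamma$ is a homomorphism. The element $w_\gamma$ normalizes $M$, $W_M$
and $P \cap M$, and it fixes $\chi$. If $Q$ is admissible, then so is
$\gamma Q := w_\gamma Q w_\gamma^{-1}$.

By construction $\gamma (w_\gamma\omega) \cong \omega$. So by \eqref{eq:ext} there is a
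linear bijection $a_\gamma$ of $V_\omega$, unique up to scalars, such that
\begin{equation}\label{eq:a}
\gamma(x) \, a_\gamma \, \tilde\omega(w_\gamma^{-1} x w_\gamma) =
\tilde\omega(x) \, a_\gamma \qquad (x \in L W_M).
\end{equation}
For a $V_\omega$-valued function $f$, defined either on $G$ or on $N$, we put
\begin{equation}\label{eq:T}
(T_\gamma f)(g) = \gamma(g) \, a_\gamma \, f(w_\gamma^{-1} g).
\end{equation}
This applies to $\Theta$. It also applies to $S_Q$, which by induction in stages is a
subspace of $I_{(P \cap M) U_Q}^G(\chi\omega)$.

\begin{lem}\label{lem:T}
\enuma{
\item $T_\gamma$ is bijective of degree $\gamma$. There are scalars
$\kappa(\gamma,\eta) \in \C^\times$, the same for $G$ and for $N$, such that
$T_\gamma T_\eta = \kappa(\gamma,\eta) T_{\gamma\eta}$.
\item $T_\gamma$ preserves $\Theta$ and its subrepresentation $\theta$.
\item For admissible $Q,Q'$ we have $T_\gamma(S_Q) = S_{\gamma Q}$ and
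$T_\gamma J_{Q'|Q} \sim J_{\gamma Q'|\gamma Q} T_\gamma$.
}
\end{lem}
\begin{proof}
(a) The first claim is clear from \eqref{eq:T}. Further
\[
(T_\gamma T_\eta f)(g) = \eta(w_\gamma)^{-1} \, (\gamma\eta)(g) \, a_\gamma a_\eta \,
f(w_{\gamma\eta}^{-1} g) .
\]
The operator $a_\gamma a_\eta$ satisfies \eqref{eq:a} for $\gamma\eta$, so it is a multiple
of $a_{\gamma\eta}$.

(b) Conjugation by $w_\gamma$ fixes the sign character of $W_M$, so \eqref{eq:a} shows that
$T_\gamma$ preserves $\Theta$. It maps $\theta$ to a subrepresentation isomorphic to
$\gamma\theta \cong \theta$, and by \eqref{eq:Theta} there is only one of those.

(c) By \eqref{eq:a} and the properties of $w_\gamma$, the formula
$(A\varphi)(x) = \gamma(x) a_\gamma \varphi(w_\gamma^{-1} x w_\gamma)$ defines a linear
bijection of $I = I_{P \cap M}^M(\chi\omega)$, and it is an $M$-isomorphism
$\gamma(w_\gamma I) \to I$. So $A$ preserves the unique irreducible subrepresentation
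$\delta$. On functions with values in the space of $\delta$, formula \eqref{eq:T} reads
\[
(T_\gamma f)(g) = \gamma(g) \, A \, f(w_\gamma^{-1} g).
\]
For every unramified $\psi$, this formula maps $I_Q^G(\psi\delta)$ onto
$I_{\gamma Q}^G((w_\gamma\psi)\delta)$. As $\gamma$ is trivial on unipotent radicals, the
substitution $u \mapsto w_\gamma^{-1} u w_\gamma$ in \eqref{eq:J} gives the asserted
relation wherever the integral converges, with a positive constant independent of $\psi$.
By rationality and Lemma \ref{lem:J} it holds at $\psi = 1$. That lemma applies because
two admissible orders can only disagree on distinct segments with the same exponent.
\end{proof}

Let $t_\gamma \in E(\theta)$ be the restriction of $T_\gamma$ to $\theta$. Fix an
admissible $Q$. Then $J_{Q|\gamma Q} T_\gamma$ is a bijection of $S_Q$ of degree $\gamma$.
It permutes the subrepresentations of $S_Q$, so it preserves the unique maximal proper one
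and induces an invertible element $p_\gamma \in E(\pi)$. The $t_\gamma$ form a basis of
$E(\theta)$ and the $p_\gamma$ form a basis of $E(\pi)$.

\begin{prop}\label{prop:iota}
There is a unique algebra isomorphism $\iota : E(\theta) \to E(\pi)$ such that
$\iota(t_\gamma) \sim p_\gamma$ for all $\gamma \in Y$. It does not depend on the choices
made, and it does not change when $\fm$ is twisted by an element of $X$.
\end{prop}
\begin{proof}
We have $t_\gamma t_\eta = \kappa(\gamma,\eta) t_{\gamma\eta}$. By Lemmas \ref{lem:T} and
\ref{lem:J},
\[
J_{Q|\gamma Q} T_\gamma \, J_{Q|\eta Q} T_\eta \sim
J_{Q|\gamma Q} J_{\gamma Q|\gamma\eta Q} \, T_\gamma T_\eta \sim
\kappa(\gamma,\eta) \, J_{Q|\gamma\eta Q} T_{\gamma\eta} .
\]
Thus $p_\gamma p_\eta = c(\gamma,\eta) \kappa(\gamma,\eta) p_{\gamma\eta}$ with
$c(\gamma,\eta) > 0$, and $c$ is a $2$-cocycle by associativity. Since $Y$ is finite and
$\R_{>0}$ is uniquely divisible, $H^2(Y,\R_{>0})$ and $H^1(Y,\R_{>0})$ vanish. The first
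fact gives the existence of $\iota$ and the second gives its uniqueness.

For the remaining claims it suffices to check that each change multiplies $t_\gamma$ and
$p_\gamma$ by the same scalar, up to a positive factor. This is obvious for a rescaling of
$a_\gamma$.
\begin{itemize}
\item If $Q'$ is also admissible, then by Lemmas \ref{lem:T} and \ref{lem:J} the
isomorphism $J_{Q'|Q}$ conjugates $J_{Q|\gamma Q} T_\gamma$ to a positive multiple of
$J_{Q'|\gamma Q'} T_\gamma$.
\item Given a second placement, match its segments with those of the first, keeping equal
segments in order. Let $v \in W$ map each $B_i$ increasingly onto the matching set of
blocks. The new data are the $v$-conjugates of the old, and we may keep $a_\gamma$. The map
$f \mapsto f(v^{-1}\,\cdot)$ identifies the old $\Theta$ and $S_Q$ with the new ones, and
it is compatible with \eqref{eq:J}. Under this identification the new $T_\gamma$ is
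$\gamma(v)$ times the old one.
\item If $\fm$ is replaced by $\psi\fm$ with $\psi \in X$, we may keep $Q$, $w_\gamma$ and
$a_\gamma$. The map $f \mapsto \psi f$ identifies $\psi\Theta$ and $\psi S_Q$ with the new
representations and commutes with \eqref{eq:J}. Finally
$T_\gamma(\psi f) = \psi(w_\gamma)^{-1} \psi \, T_\gamma f$. \qedhere
\end{itemize}
\end{proof}

This section applies without change to a Levi subgroup $H \supset L$ in place of $G$, and
then yields an isomorphism $\iota_H$. Multisegments become tuples, on which $X$ acts
diagonally, and permutations and orders are taken inside each factor of $H$. In the last
step of the proof, $\psi$ may be given by different elements of $X$ on different factors.

\section{Twisted extended quotients for $\SL_m(D)$}
\label{sec:SL}

By Lemma \ref{lem:A2}, every element of $\Irr_\cusp(N^\sharp)$ is the image $e\,\theta(\fm)$
of a primitive idempotent $e \in E(\theta(\fm))$. Here $\fm \in \fM(L)$ is unique up to
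twisting by $X$, and for given $\fm$ the idempotent $e$ is unique up to conjugacy. The
irreducible constituents of the representations $\pi(\fm)|_{G^\sharp}$ are described in the
same way. So by Proposition \ref{prop:iota} the formula
\begin{equation}\label{eq:mu}
\mu_{G^\sharp} \big( e\,\theta(\fm) \big) = \iota(e)\,\pi(\fm)
\end{equation}
defines a canonical bijection from $\Irr_\cusp(N^\sharp)$ to the set of these constituents.
By additivity \eqref{eq:mu} holds for all idempotents $e$. We define $\mu_{H^\sharp}$
similarly.

Twisting changes neither $\|\fm\|$ nor $M$. We attach to $e\,\theta(\fm)$ the Levi subgroup
$M^\sharp$ and the number $\|e\,\theta(\fm)\| = \|\fm\|$. Truncated induction from
$N_H^\sharp$ to $N^\sharp$ is then defined as in Section \ref{sec:GL}.

\begin{thm}\label{thm:SL}
The image of $\mu_{G^\sharp}$ is $\Irr^{L^\sharp}(G^\sharp)$, and Theorem \ref{thm:2} holds
for $\SL_m(D)$.
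\end{thm}
\begin{proof}
Using \eqref{eq:res}, we view induced representations as spaces of functions on $G^\sharp$
or $N^\sharp$. There the factor $\gamma(g)$ in \eqref{eq:T} disappears. Let $\theta^\sharp$
be an irreducible $N^\sharp$-constituent of $\theta = \theta(\fm)$, and write
$\pi = \pi(\fm)$.

(a) For $\gamma \in X(\omega)$ we have $w_\gamma = 1$, so both $t_\gamma$ and $p_\gamma$
come from the map $f \mapsto a_\gamma \circ f$. These $a_\gamma$ form a basis of
$E(\omega)$. Hence composition of functions with elements of $E(\omega)$ defines algebra
homomorphisms
\[
\alpha : E(\omega) \to E(\theta), \qquad \beta : E(\omega) \to E(\pi),
\]
and $\iota\alpha(a_\gamma) \sim \beta(a_\gamma)$. The ratio of the two sides is a positive
character of the finite group $X(\omega)$, so $\iota\alpha = \beta$.

The unit of $E(\omega)$ is a sum of orthogonal primitive idempotents. For one of them, say
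$\varepsilon$, the representation $\alpha(\varepsilon)\theta$ contains a copy of
$\theta^\sharp$. By \eqref{eq:mu}, $\beta(\varepsilon)\pi$ then contains
$\mu_{G^\sharp}(\theta^\sharp)$. Let $\sigma$ be the irreducible supercuspidal
$L^\sharp$-representation on $\varepsilon V_\omega$. Since
$\alpha(\varepsilon)\theta \subset \Ind_{L^\sharp}^{N^\sharp}(\sigma)$, Frobenius
reciprocity shows that $\sigma$ occurs in $\theta^\sharp$. On the other hand,
$\beta(\varepsilon)\pi$ is a subquotient of the parabolic induction of $\chi\sigma$. So
$\mu_{G^\sharp}(\theta^\sharp)$ has cuspidal support $(L^\sharp,\chi\sigma)$.

This also determines the image of $\mu_{G^\sharp}$. Indeed, every irreducible
$G^\sharp$-representation occurs in $\pi(\fm)$ for some Levi subgroup $L'$ and some
$\fm \in \fM(L')$, and we have just seen that its cuspidal support then lies on
$(L')^\sharp$.

(b) Twist $\fm$ by a power of $\nu$, so that $Z(G)$ acts on $\omega$ and on $\pi$ by a
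unitary character. A supercuspidal representation is tempered if and only if it is unitary.
So Theorems \ref{thm:res} and \ref{thm:GL} give
\[
\mu_{G^\sharp}(\theta^\sharp) \text{ tempered} \iff \pi \text{ tempered} \iff
\omega \text{ unitary} \iff \theta^\sharp \text{ unitary}.
\]
In that case $\pi|_{G^\sharp} = I_{Q^\sharp}^{G^\sharp}(\delta|_{M^\sharp})$, and
$\delta|_{M^\sharp}$ is a sum of square-integrable representations.

(c) Let $\theta_0^\sharp \in \Irr_\cusp(N_H^\sharp)$, $\psi$ and $R^\sharp$ be as in the
statement. By the argument for (b), $\theta_0^\sharp$ occurs in a unitary
$\theta_0 \in \Irr_\cusp(N_H)$. Extend $\psi$ to an unramified character of $H$, unitary if
$\psi$ is unitary. Its absolute value lies in the closed positive chamber for $R$. Put
$\theta_H = \psi\theta_0$ and $\xi = \mu_H(\theta_H)$, and write
$\psi\theta_0^\sharp = e\,\theta_H$ with $e \in E(\theta_H) = E(\theta_0)$. As $\iota_H$ is
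unchanged by twisting,
\[
\mu_{H^\sharp}(\psi\theta_0^\sharp) = \iota_H(e)\,\xi =
\psi\mu_{H^\sharp}(\theta_0^\sharp).
\]

Now take $\fm$, its placement and $Q$ as in the proof of Theorem \ref{thm:GL}. Then
$\theta = j(\theta_H) \subset \Ind_{N_H}^N(\theta_H)$, and $S_Q = I_R^G(\xi)$ by
\eqref{eq:stages}. Let $\gamma \in X(\theta_H) \subset Y$. Since the segments of each
$\fm_i$ are numbered consecutively, $w_\gamma$ is the same element for $H$ as for $G$, and
we use the same $a_\gamma$ for both. Then $T_\gamma$ is induced from its analogue for $H$.
So is $J_{Q|\gamma Q}$, because $Q$ and $\gamma Q$ lie in $R$ \cite[\S IV.1]{Wal}. Hence
inducing an operator, and then restricting it to $\theta$ or passing to the quotient $\pi$,
gives injective algebra homomorphisms
\[
\alpha : E(\theta_H) \to E(\theta), \qquad \beta : E(\xi) \to E(\pi).
\]
They send the elements $t_\gamma$ and $p_\gamma$ for $H$ to positive multiples of those for
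$G$. As in (a) it follows that $\iota\alpha = \beta\iota_H$.

By the definition of $j$ we have $j(e\,\theta_H) = \alpha(e)\theta$, which is nonzero. By
\eqref{eq:mu},
\[
\mu_{G^\sharp} \big( j(e\,\theta_H) \big) = \beta(\iota_H(e))\,\pi .
\]
The right hand side is the image of
$I_{R^\sharp}^{G^\sharp}(\iota_H(e)\xi) \subset S_Q$ under the map $S_Q \to \pi$. That map
is an isomorphism when $\psi$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\fs$ be an inertial class for $G$ supported on $L$, or for $G^\sharp$ supported on
$L^\sharp$. By Theorem \ref{thm:2}.a, the Bernstein component of $\fs$ corresponds to the
set of irreducible representations of the normalizer that lie over a point of $T_\fs$. Any
element of $W$ that sends one point of $T_\fs$ into $T_\fs$ belongs to $W_\fs$. So for $G$
this set is $T_\fs \q W_\fs$, by \eqref{eq:Cliff}. For $G^\sharp$ it is
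$(T_\fs \q W_\fs)_\natural$, by Lemma \ref{lem:A1}. Part (3) consists of properties
(a)--(c) of Theorem \ref{thm:2}.
\end{proof}

\section{Langlands parameters and L-packets}
\label{sec:LLC}

The local Langlands correspondence for $G$ is extended from the essentially
square-integrable representations by the rule
$\rec(\pi(\fm)) = \bigoplus_i \rec(\delta(\Delta_i))$. An L-packet for $G^\sharp$ is the set
of irreducible constituents of one restriction $\pi|_{G^\sharp}$. For both facts see
\cite{HiSa,ABPS3}. The definition of our bijections therefore yields:

\begin{cor}
\enuma{
\item The point $[\omega, \bigotimes_\rho \tau_{\lambda(\rho)}]$ of $T_\fs \q W_\fs$ has
Langlands parameter $\bigoplus_\rho \bigoplus_\ell \rec(\delta(\rho,\ell))$, where $\ell$
runs over the parts of $\lambda(\rho)$.
\item Two elements of $\Irr_\cusp(N^\sharp)$ are mapped into the same L-packet if and only
if they occur in the same irreducible representation of $N$.
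}
\end{cor}

In the commutative squares of \cite[Theorem 2]{ABPS1}, the horizontal maps come from the
Langlands correspondence and the right vertical map is defined as the composite of the
other three. Those squares can thus be formed with our bijections as left vertical maps.

\begin{ex}
We recover the nontrivial twisting found in \cite{ABPS1}. Let $D$ be a quaternion algebra,
and let $\rho$ be a two-dimensional irreducible representation of $D^\times$ such that
$X(\rho) = \{1,\gamma,\eta,\gamma\eta\}$ has order four. Take $L = (D^\times)^5$ and
$\omega = \rho \otimes 1 \otimes \gamma \otimes \eta \otimes \gamma\eta$. As
$X(\omega) = 1$, the restriction $\sigma = \omega|_{L^\sharp}$ is irreducible. Its
stabilizer $W_\sigma$ consists of the four elements $w_\zeta \in N^\sharp$ with
$\zeta \in X(\rho)$. The operators $a_\zeta$ on $V_\omega = V_\rho$ form a basis of
$E(\rho) = \End_\C(V_\rho)$. By \eqref{eq:line} below,
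$\C[W_\sigma,\natural_\sigma] \cong M_2(\C)$. So the twisted extended quotient has one point
above $\sigma$, where the untwisted one would have four.
\end{ex}

\appendix
\section{Twisted extended quotients and Clifford theory}

We recall the definition from \cite[Appendix]{ABPS1}. Let a finite group $\Gamma$ act on a
set $T$. Suppose that each $t \in T$ carries a $2$-cocycle $\natural_t$ of its stabilizer
$\Gamma_t$, the class of $\natural_{wt}$ being the $w$-conjugate of the class of
$\natural_t$. Suppose also given algebra isomorphisms
\[
\phi_{w,t} : \C[\Gamma_t,\natural_t] \to \C[\Gamma_{wt},\natural_{wt}]
\qquad (w \in \Gamma),
\]
which are inner when $wt = t$ and satisfy $\phi_{w',wt}\phi_{w,t} = \phi_{w'w,t}$. Then
$\Gamma$ acts on the pairs $(t,\tau)$ with $\tau \in \Irr(\C[\Gamma_t,\natural_t])$, and
$(T \q \Gamma)_\natural$ is the set of orbits. Trivial cocycles, with $\phi_{w,t}$ given by
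conjugation, yield the extended quotient $T \q \Gamma$.

We construct such data for $W$ acting on $\Irr_\cusp(L^\sharp)$. Let $\dot w \in N^\sharp$
represent $w \in W$, and suppose that $\sigma' \cong \dot w\sigma$. The operators
\begin{equation}\label{eq:line}
f \mapsto a \circ f(\dot w^{-1}\,\cdot), \qquad
a \in \Hom_{L^\sharp}(\dot w\sigma,\sigma'),
\end{equation}
form a line of $N^\sharp$-maps
$\Ind_{L^\sharp}^{N^\sharp}(\sigma) \to \Ind_{L^\sharp}^{N^\sharp}(\sigma')$. This line does
not depend on $\dot w$, its nonzero elements are invertible, and these lines compose
according to the multiplication in $W$. By Frobenius reciprocity
$\End_{N^\sharp}(\Ind_{L^\sharp}^{N^\sharp}\sigma)$ is the direct sum of the lines with
$w \in W_\sigma$. So it is a twisted group algebra $\C[W_\sigma,\natural_\sigma]$. We let
$\phi_{w,\sigma}$ be conjugation by any nonzero operator \eqref{eq:line}. The required
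conditions follow from the composition rule for the lines.

The next two lemmas are standard.

\begin{lem}\label{lem:A1}
There is a bijection $\Irr_\cusp(N^\sharp) \to (\Irr_\cusp(L^\sharp) \q W)_\natural$. It
sends $\theta$ to the orbit of
$\big( \sigma, \Hom_{N^\sharp}(\theta, \Ind_{L^\sharp}^{N^\sharp}\sigma) \big)$, where
$\sigma$ is any irreducible constituent of $\theta|_{L^\sharp}$.
\end{lem}
\begin{proof}
As $L^\sharp$ is normal of finite index, $\theta|_{L^\sharp}$ is semisimple and its
constituents form one $W$-orbit. The $\theta$ that contain $\sigma$ are the constituents of
$\Ind_{L^\sharp}^{N^\sharp}(\sigma)$, which is semisimple of finite length. Their
multiplicity spaces are the simple modules of its endomorphism algebra, each occurring
once. The operators \eqref{eq:line} identify the multiplicity spaces for $\sigma$ and for
$w\sigma$, compatibly with $\phi_{w,\sigma}$.
\end{proof}

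\begin{lem}\label{lem:A2}
Let $K$ be $H$ or $N_H$, for a Levi subgroup $H \supset L$. In the second case consider
only representations whose restriction to $L$, or to $L^\sharp$, is supercuspidal. Let
$\xi,\xi' \in \Irr(K)$.
\enuma{
\item $\xi|_{K^\sharp}$ is semisimple of finite length, and every irreducible
$K^\sharp$-representation occurs in such a restriction.
\item $\Hom_{K^\sharp}(\xi,\xi') = \bigoplus_{\gamma \in X} \Hom_K(\gamma\xi,\xi')$. In
particular $X(\xi)$ is finite, and $\xi$ and $\xi'$ have a common $K^\sharp$-constituent if
and only if they are twists of each other.
\item $e \mapsto e\,\xi$ is a bijection from the conjugacy classes of primitive idempotents
of $E(\xi) = \End_{K^\sharp}(\xi)$ to the isomorphism classes of irreducible constituents
of $\xi|_{K^\sharp}$.
}
\end{lem}
\begin{proof}
(a) For $H$ this is part of Theorem \ref{thm:res}. For $N_H$, the restriction of $\xi$ to
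$L$, hence also to $L^\sharp$, is semisimple of finite length. By averaging over the finite
group $N_H^\sharp / L^\sharp$, the same holds on $N_H^\sharp$. An irreducible
$N_H^\sharp$-representation lies over a constituent of some $\omega|_{L^\sharp}$, and then
by \eqref{eq:res} it occurs in the semisimple representation $\Ind_L^{N_H}(\omega)$.

(b) The group $K/K^\sharp = F^\times$ acts by conjugation on the finite dimensional space
$\Hom_{K^\sharp}(\xi,\xi')$. The action is smooth, because $\xi$ is finitely generated over
$K^\sharp$. The cocompact subgroup $\Nrd(Z(G))$ acts by scalars, so a subgroup of finite
index does. Hence the action is diagonalizable. Its $\gamma$-eigenspace is
$\Hom_K(\gamma\xi,\xi')$.

(c) This holds for every semisimple representation of finite length.
\end{proof}

\end{document}
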